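\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\veps}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{The Possible Multifractal Spectra of Return Time Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The return time dimensions of a dynamical system can differ from the generalized dimensions of its invariant measure. We determine all finite spectra that can occur, for any self-similar or Gibbs measure on the attractor of a strongly separated system of conformal iterated functions. A real function is the return time spectrum of an ergodic map preserving the measure if and only if it satisfies a concavity condition and the inequalities that follow from Kac's theorem. Every such function occurs in every isomorphism class of invertible aperiodic ergodic systems.
\end{abstract}
\maketitle

Let $X$ be a compact metric space, and $T$ an ergodic transformation of $X$ with invariant probability measure $\mu$. For a set $A$ of positive measure, write $\tau_A(x)=\min\{j\ge1: T^jx\in A\}$. Kac's theorem \cite{kac} fixes the first moment of this time:
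\begin{equation}
\int_A\tau_A\,d\mu=1. \label{kac}
\end{equation}

One therefore expects $\tau_A$ to be of order $1/\mu(A)$, and at typical points this is often true. Return times to cylinders grow exponentially, at a rate equal to the entropy \cite{ow}. For equilibrium measures on hyperbolic sets, the return time to the ball $B_\veps(x)$ grows like $\veps^{-d}$, where $d$ is the dimension of the measure \cite{bs}.

Averages over the whole space are more delicate. For real $q\ne1$, put
\begin{equation}
\Gamma_\tau(\veps,q)=\int_X\tau_{B_\veps(x)}(x)^{1-q}\,d\mu(x),\qquad
D_\tau(q)=\lim_{\veps\to0}\frac{\log\Gamma_\tau(\veps,q)}{(q-1)\log\veps}. \label{def}
\end{equation}
With $1/\mu(B_\veps(x))$ in place of the return time, the same formulas define the generalized dimensions $D_\mu(q)$. Return times were used early on to estimate $D_\mu$ \cite{early}. Haydn, Luevano, Mantica and Vaienti \cite{hlmv} showed that the two spectra need not agree. For the expanding maps attached to iterated function systems (I.F.S.), they found that $D_\tau(0)=D_\mu(0)$ under a separation hypothesis, and that returns near fixed points drive $D_\tau(q)$ to zero as $q\to\infty$. Their numerical data suggested agreement for negative $q$.

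Later work has taken two directions. The first computes the spectrum for particular dynamics. For the shift, with cylinders in place of balls, $(q-1)D_\tau(q)$ is the minimum of $(q-1)D_\mu(q)$ and a constant. This was proved in part in \cite{cu}, for equilibrium states in \cite{aacg}, and for a wider class of measures in \cite{cr}. Large deviation bounds for balls were obtained in \cite{crs}.

The second direction asks what holds for \emph{every} ergodic map preserving a given measure. Mantica \cite{mantica} derived convexity properties of $D_\tau$ and a set of inequalities between the two kinds of dimensions. He examined their optimality on the von Neumann--Kakutani and Gaspard--Wang maps. This leaves open which functions are actually return time spectra, and whether properties such as mixing or positive entropy restrict them further. We answer both questions for finite spectra. The closest realization results known to us are those of Lacroix and Kupsa \cite{lacroix}. They describe the possible limit laws of normalized return and hitting times along a freely chosen sequence of sets. Here we must control all balls at all radii, including events of exponentially small probability.

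Our setting is the following. Let $\phi_1,\dots,\phi_M$, $M\ge2$, be injective conformal $C^{1+\gamma}$ contractions of a domain in $\mathbb R^d$. Let $X$ be their attractor, and assume that the sets $\phi_a(X)$ are disjoint. Let $\mu$ be the Gibbs measure of a H\"older potential, carried to $X$ by the coding. This includes every self-similar measure with positive probabilities and disjoint pieces.

\medskip\noindent\textbf{Theorem.} \emph{Let $(Y,\nu,S)$ be any invertible ergodic system on a non-atomic Lebesgue probability space. For a function $D:\mathbb R\setminus\{1\}\to\mathbb R$, the following statements are equivalent.}

\emph{i) Some ergodic transformation of $(X,\mu)$ has $D_\tau=D$.}

\emph{ii) Some transformation of $(X,\mu)$ isomorphic to $S$ has $D_\tau=D$.}

\emph{iii) The function $(q-1)D(q)$, set equal to zero at $q=1$, is concave, and}
\begin{equation}
0\le D(q)\le D_\mu(q)\quad(q\ge0),\qquad D(q)\ge D_\mu(q)\quad(q\le0). \label{cond}
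\end{equation}

\noindent Here $D_\tau=D$ includes the existence of the limit (\ref{def}) for every $q\neq1$. The implication i)$\Rightarrow$iii) is in essence due to Mantica \cite{mantica}, and we recall its proof below. The new result is iii)$\Rightarrow$ii).

The theorem has several immediate consequences. For the ternary Cantor measure, $D$ is a return time spectrum exactly when $(q-1)D(q)$ is concave and nondecreasing and $D(0)=\log2/\log3$. In particular, $D$ can have first-order transitions at a dense set of $q$.

For any of our measures, $D_\tau(0)=D_\mu(0)$ is the only value that the measure determines. For $q>0$, $q\ne1$, the number $D_\tau(q)$ can be anything in $[0,D_\mu(q)]$, and for $q<0$ anything in $[D_\mu(q),\infty)$. To see this, take convex combinations of $D_\mu$ with the spectrum given by $(1-q)D(q)=\max\{0,D_\mu(0)-\Lambda q\}$, for large $\Lambda$. At the other extreme, $D_\tau=D_\mu$ is possible for all $q$ at once. All of these behaviours occur among Bernoulli maps.

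An example shows the mechanism. Let $\mu$ be the ternary Cantor measure, let $H=\log2/\log3$, and write $x=\sum_{j\ge1}2x_j3^{-j}$ with $x_j\in\{0,1\}$. List the nonnegative integers as $\kappa_1,\kappa_2,\dots$, taking $2j-2,\,6j-5,\,6j-3,\,6j-1$ as the $j$-th group of four. Identify $x$ with the $2$-adic integer $\sum x_j2^{\kappa_j}$, and let $T$ add one. This is a minimal homeomorphism whose only invariant probability measure is $\mu$.

A cylinder of length $4j$ fixes all binary positions below $2j$ and the odd positions below $6j$. The orbit returns to the cylinder when the free digits have advanced by one. For $0\le i\le2j$, this takes a time of order $2^{2j+2i}$ with probability of order $2^{-i}$. Summing over $i$ gives
\[
D_\tau(q)=\frac H2\quad(q\ge\tfrac12),\qquad D_\tau(q)=H\,\frac{2-3q}{2-2q}\quad(q\le\tfrac12).
\]
So $D_\tau$ differs from $D_\mu$ at every $q\ne0$, and does not tend to zero.

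In this example each spatial digit reads one digit of a clock. A low digit spreads the visits to a cylinder evenly, while a high digit groups them in bursts. The proof follows this idea, with three additions. The order of reading adapts to the mass of the cylinder. An approximate clock is built inside the given system $S$. Finally, rare long and short returns are inserted to shape the spectrum outside $0\le q\le1$.

\medskip
We begin the proof by passing from balls to cylinders. From now on logarithms are in base two and $\operatorname{diam}X=1$. For a word $w=a_1\cdots a_j$, let $X_w=\phi_{a_1}\circ\dots\circ\phi_{a_j}(X)$, and put
\[
k(w)=-\log\mu(X_w),\qquad \lambda(w)=-\log\operatorname{diam}X_w .
\]
We use the variable $p=1-q$, and set $\beta(p)=pD_\mu(1-p)$, $\beta(0)=0$, $H=\beta(1)$. The letters $c,C$ denote positive constants that may change from line to line. They, and all error terms, may depend on $p$ but not on the word.

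We need three standard facts \cite{pesin}. First, appending $j$ letters to a word raises each of $k$ and $\lambda$ by an amount between $cj-C$ and $Cj$. Second, if $x\in X_w$, the ball of $X$ with centre $x$ and radius $c2^{-\lambda(w)}$ lies in $X_w$. Third, $\beta$ is convex and analytic, and for each real $p$ there is a probability measure $\mu_p$ with
\begin{equation}
\mu_p(X_w)\asymp 2^{(p-1)k(w)-\beta(p)\lambda(w)}, \label{gibbs}
\end{equation}
such that $k/\lambda\to\beta'(p)$ along the coding of $\mu_p$-almost every point. For similarities with ratios $r_a$ and probabilities $\pi_a$, $\mu_p$ is the Bernoulli measure with weights $\pi_a^{1-p}r_a^{\beta(p)}$.

Let $\cP_n$ be any partitions of $X$ into cylinders with $n\le\lambda(w)\le n+O(\sqrt n)$. By (\ref{gibbs}), for every word $u$ whose cylinder is a union of elements of $\cP_n$,
\begin{equation}
\sum_{w\in\cP_n,\;X_w\subset X_u}2^{(p-1)(k(w)-k(u))}=2^{\beta(p)(n-\lambda(u))+O(\sqrt n)}. \label{sum}
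\end{equation}
In particular $\#\cP_n=2^{Hn+o(n)}$. The element of $\cP_n$ containing $x$ lies between the balls around $x$ of radii $2^{-n-O(\sqrt n)}$ and $2^{-n+1}$. Hence, with $\xi(p)=pD(1-p)$ and $\xi(0)=0$, the statement $D_\tau=D$ is equivalent to
\begin{equation}
\lim_{n\to\infty}\frac1n\log\Upsilon_n(p)=\xi(p)\quad\text{for all }p,\qquad
\Upsilon_n(p):=\sum_{w\in\cP_n}\int_{X_w}\tau_{X_w}^p\,d\mu. \label{goal}
\end{equation}
Condition iii) says that $\xi$ is convex and nondecreasing, that $\xi\le\beta$ on $[0,1]$, and that $\xi\ge\beta$ outside $(0,1)$.

Suppose that i) holds. Then $\xi$ is convex by H\"older's inequality, and nondecreasing because $\tau\ge1$. By (\ref{kac}) and Jensen's inequality, $\int_A\tau_A^p\,d\mu$ is at most $\mu(A)^{1-p}$ for $0\le p\le1$, and at least $\mu(A)^{1-p}$ for other $p$. Summing with (\ref{sum}) gives iii). As ii)$\Rightarrow$i) is trivial, it remains to prove iii)$\Rightarrow$ii).

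\medskip
The approximate clock comes from the next lemma. We write $S_A$ for the ergodic map induced by $S$ on $A\subset Y$. Points of $A$ are called \emph{consecutive} if they are consecutive under $S_A$. The symbol $\tau_A$ always counts iterates of $S$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is an absolute constant $C_0\ge2$ with the following property. Let $\nu(A)>0$, and let $(\pi_v)$ be a finite positive probability vector. Let $f_0\ge1$ be an integrable weight on $A$, and let finitely many integrable test functions $f\ge0$ be given. Then $A$ has a partition into colours $A_v$ such that all return times of $S_A$ to $A_v$ lie in $[1/(C_0\pi_v),\,C_0/\pi_v]$, and}
\[
\int_{A_v}f_0\,d\nu=\pi_v\int_Af_0\,d\nu,\qquad
\frac{\pi_v}2\int_Af\,d\nu\le\int_{A_v}f\,d\nu\le2\pi_v\int_Af\,d\nu .
\]

\noindent\emph{Proof.} The map $S_A$ has countably many eigenvalues. So there is an irrational $\omega$, with all partial quotients equal to $1$ or $2$, such that $e^{2\pi im\omega}$ is not an eigenvalue for any integer $m\ne0$. With an absolute constant $C$, the distance from $j\omega$ to the integers is at least $1/(Cj)$ for $j\ge1$. Also, any $j$ successive points of the rotation by $\omega$ are $C/j$-dense.

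Given $\eta>0$, choose a subset of $A$ of positive measure whose return times under $S_A$ all exceed $1/\eta$. On the column of height $h$ above this subset, let $z$ take the values $j\omega_h\bmod1$, $0\le j<h$, where $\omega_h$ is the multiple of $1/h$ nearest to $\omega$. Add to $z$ a function with values in $[0,\eta]$ and non-atomic distribution. The resulting map $z:A\to\mathbb R/\mathbb Z$ has non-atomic distribution, and $|z\circ S_A-z-\omega|\le2\eta$.

Let $\eta\to0$. For $m\ne0$, any weak-$*$ limit $\psi$ of $e^{2\pi imz}$ satisfies $\psi\circ S_A=e^{2\pi im\omega}\psi$, so it vanishes. Therefore, for each integrable $f$, the image of $f\nu$ under $z$ tends to $\int_Af\,d\nu$ times Lebesgue measure.

Starting at $0$, cut the circle into successive arcs whose preimages $A_v$ have exactly the required $f_0$-weights. The lengths of the arcs tend to $\pi_v$, which gives the bounds for the test functions when $\eta$ is small. Over any fixed number of steps, $z$ follows the rotation arbitrarily closely. The two properties of $\omega$ then give the bounds on the return times. $\square$

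\medskip
Now fix $\xi$ as in iii). Let $\xi'$ be its right derivative, and put $s_0=\xi'(0)$ and $s_1=\xi'(1^-)$. Then $0\le s_0\le\beta'(0)$, and for all $p$
\begin{equation}
ps_0\le\xi(p),\qquad H+(p-1)s_1\le\xi(p). \label{lines}
\end{equation}
We first build a tree of words. Afterwards we attach to each node $w$ a set $A_w\subset Y$ of measure $\mu(X_w)$.

Group the binary positions of the clock into \emph{blocks} $i=1,2,\dots$, where block $i$ has $i$ positions and starts at $\ell_i=i(i-1)/2$. For a finite set $R$ of blocks, let $|R|=\sum_{i\in R}i$ and $|R|_m=\sum_{i\in R,\,i<m}i$. Let $t_i$ be the fractional part of $i\sqrt2$. For real $n,\ell\ge0$, define
\[
\Sigma(n)=\{i:\ell_i\le n\xi'(t_i)\},\qquad
F(n,\ell)=\int_0^1\min\{\ell,n\xi'(t)\}\,dt=\min_{0\le p\le1}\,[\,n\xi(p)+(1-p)\ell\,].
\]
The sets $\Sigma(n)$ increase with $n$. By equidistribution, the blocks with $an\le\ell_i<bn$ and with $t_i$ in a given interval of length $t$ have total size $(b-a)tn+o(n)$. Approximating the region under the monotone graph of $\xi'$ by rectangles, we obtain a nondecreasing function $e(n)=o(n)$ such that
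\begin{equation}
\bigl|\,|\Sigma(n)|_m-F(n,\ell_m)\bigr|\le e(n)\quad\text{for all }m. \label{sigma}
\end{equation}
In particular $|\Sigma(n)|\ge Hn-e(n)$. Words of small total mass will be allowed to read further blocks, up to the amount
\[
Z(w)=\max\{\,pk(u)-\beta(p)\lambda(u):\ 0\le p\le1,\ u\text{ a prefix of }w\,\}.
\]
This is nondecreasing under extension of $w$, and $Z(w)\ge\max\{0,k(w)-H\lambda(w)\}$.

The rare returns are organized in \emph{tasks}. A \emph{long task} is a rational number $p>1$. A \emph{short task} is a pair of rationals $(p,\sigma)$ with $p<0$ and $\xi'(p)<\sigma<s_0$. Each task has parameters $s=\xi'(p)$ and $J=ps-\xi(p)$. By convexity,
\begin{equation}
p's-J\le\xi(p')\quad\text{for all real }p'. \label{support}
\end{equation}
In particular $J\ge0$ and $s-J\le H$.

The $j$-th \emph{region} is the cylinder of the word $w_j=2\cdots21$ of length $j$. The regions are disjoint. Enumerate the tasks, and assign the $r$-th task to every region whose index $j$ is an odd multiple of $2^{r-1}$. In region $j$ put $N=j^2$. Put $N'=N$ for a long task, and $N'=\lfloor N(s+\sigma)/(2s_0)\rfloor$ for a short one. Call the region \emph{active} if $N'>\lambda(w_j)$. Each task is active in all but finitely many of its regions, and the ratios of its successive values of $N$ tend to one.

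A \emph{step of size} $b>0$ at a node $w$ gives it as children the shortest extensions $v$ with $k(v)\ge k(w)+b$. Their relative masses $\pi_v=\mu(X_v)/\mu(X_w)$ satisfy $c2^{-b}\le\pi_v\le2^{-b}$. Let $b_0=\log(4C_0^3)$. Starting from the empty word, we alternate two kinds of steps along every path. A \emph{reading step} reads one new block $i$ and has size $i+b_0$. The $j$-th \emph{coding step} has size $\log(j+1)$. In an active region, one \emph{extra step} of size $b_0$ is inserted at the first node with $\lambda\ge N$.

Let $R_w$ be the set of blocks read before reaching $w$, so that $|R_w|\le k(w)$. Let $i_0$ be the lowest block outside $R_w$, and put $\varphi(w)=\ell_{i_0}$. At a reading step, we read $i_0$ if
\begin{equation}
\varphi(w)-F(\lambda(w),\varphi(w))\le Z(w)+2e(\lambda(w)). \label{rule}
\end{equation}
Otherwise we read the lowest block of $\Sigma(\lambda(w))\setminus R_w$.

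Such a block exists. Write $\Sigma=\Sigma(\lambda(w))$. Blocks outside $\Sigma$ can have been read only under (\ref{rule}), so they lie below $i_0$. Thus $|R_w\setminus\Sigma|=\varphi(w)-|\Sigma|_{i_0}$. If (\ref{rule}) fails, then (\ref{sigma}) gives
\begin{equation}
|R_w\setminus\Sigma|>Z(w)+e(\lambda(w)). \label{excess}
\end{equation}
Hence $|R_w\cap\Sigma|<H\lambda(w)-e(\lambda(w))\le|\Sigma|$, as required.

In either case, the block $i$ read at $w$ satisfies
\begin{equation}
\ell_i\le\max\{s_1\lambda(w),k(w)\}. \label{top}
\end{equation}
From now on, $\cP_n$ is the set of the first nodes with $\lambda\ge n$ on each path. By (\ref{top}), the steps leading to $\cP_n$ have size $O(\sqrt n)$. So these partitions are of the kind used in (\ref{goal}), and they refine one another. The blocks read are distinct and $|R_w|\le k(w)$, so there are $O(\sqrt n)$ steps. Therefore
\begin{equation}
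k(u)=|R_u|+O(\sqrt n\log n) \label{mass}
\end{equation}
for every node $u$ in $\cP_n$ or preceding it.

\medskip\noindent\textbf{Lemma 2.} \emph{Put $\Xi_n(m)=\sum_{w\in\cP_n}\mu(X_w)2^{|R_w|_m}$.}

\emph{(a) $\Xi_n(m)\le2^{F(n,\ell_m)+o(n)}$, uniformly in $m$.}

\emph{(b) If $s\ge0$ is fixed and $\ell_m=sn+o(n)$, then $\Xi_n(m)\ge2^{F(n,\ell_m)-o(n)}$.}

\emph{(c) For $p<0$, $\ \sum_{w\in\cP_n}\mu(X_w)2^{p\varphi(w)}\le2^{n\max\{ps_0,\beta(p)\}+o(n)}$.}

\medskip\noindent\emph{Proof.} (a) Let $u$ be the last node before $w$ at which a block was read under (\ref{rule}), and let $i$ be that block. Every block of $R_w\setminus\Sigma(\lambda(w))$ is at most $i$ and lies outside $\Sigma(\lambda(u))$. By (\ref{sigma}) and (\ref{rule}), these blocks have total size at most $Z(u)+3e(\lambda(u))+i$. Thus
\[
|R_w|_m\le F(n,\ell_m)+Z(w)+o(n).
\]
It remains to show that $\sum_w\mu(X_w)2^{Z(w)}\le2^{o(n)}$. Restricting $p$ to a grid of mesh $\eta$ in the definition of $Z$ changes $Z(w)$ by $O(\eta n)$. For each $p$ in the grid, (\ref{gibbs}) shows that the sum of $\mu(X_u)2^{pk(u)-\beta(p)\lambda(u)}$ over all words $u$ of length at most $Cn$ is $O(n)$. Since $\eta$ is arbitrary, the claim follows.

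(b) Let $J=s-F(1,s)=\max_{0\le p\le1}[ps-\xi(p)]$. The function $I(p)=p\beta'(p)-\beta(p)$ is continuous and vanishes at $0$. We choose $p_1\in[0,1]$ such that $\alpha=\beta'(p_1)$ and $I=I(p_1)$ satisfy
\begin{equation}
I\le J,\qquad \alpha-I\ge s-J. \label{choice}
\end{equation}
If $J=0$, take $p_1=0$; then $s\le s_0\le\alpha$. If $0<J\le I(1)$, solve $I(p_1)=J$; then $p_1s-J\le\xi(p_1)\le\beta(p_1)=p_1\alpha-J$, so $s\le\alpha$. If $J>I(1)$, take $p_1=1$; then $\alpha-I=H\ge s-J$.

By Egorov's theorem, there is a family of $w\in\cP_n$, of total $\mu_{p_1}$-measure at least $1/2$, all of whose prefixes satisfy $k(u)=\alpha\lambda(u)+o(n)$. These prefixes have $Z(u)\ge I\lambda(u)-o(n)$. By (\ref{gibbs}), the family has $\mu$-measure $2^{-In+o(n)}$. We claim that its members satisfy
\begin{equation}
|R_w|_m\ge\min\{\ell_m,\ \alpha n,\ F(n,\ell_m)+In\}-o(n). \label{claim}
\end{equation}
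If no block $i\ge m$ has been read, this follows from (\ref{mass}). Otherwise, let $u$ be the last node before $w$ at which such a block was read. If all blocks below $m$ had been read by then, $|R_w|_m=\ell_m$. If not, (\ref{rule}) failed at $u$. Then $R_u$ contains all blocks of $\Sigma(\lambda(u))$ below $m$, and the blocks counted in (\ref{excess}) also lie below $m$. All later readings are below $m$ as well. By (\ref{mass}),
\[
|R_w|_m\ge F(\lambda(u),\ell_m)+I\lambda(u)+\alpha(n-\lambda(u))-o(n).
\]
Apart from the error term, the right side is concave in $\lambda(u)\in[0,n]$. It is therefore smallest at an endpoint, which gives (\ref{claim}). Together, (\ref{claim}) and (\ref{choice}) prove (b).

(c) Let $u$ be the last reading node before $w$ at which (\ref{rule}) failed, or the empty word if there is none. Since $F(n,\ell)=\ell$ for $\ell\le s_0n$, we have $\varphi(u)\ge s_0\lambda(u)$. Each later reading raises $\varphi$ by at least the size of its block. So
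\[
\varphi(w)\ge s_0\lambda(u)+k(w)-k(u)-o(n).
\]
By (\ref{sum}), the nodes $w$ with a given $u$ contribute at most $\mu(X_u)2^{ps_0\lambda(u)+\beta(p)(n-\lambda(u))+o(n)}$. Since $\sum_u\mu(X_u)=O(n)$, this proves (c). $\square$

\medskip
We now construct the sets $A_w$, starting from $A_\emptyset=Y$. The sets of the children of $w$ will partition $A=A_w$ in the proportions $\pi_v$.

In regions with a short task, some points $y$ are temporarily \emph{paired} with $S_Ay$. The pairs are disjoint, and the second point of a pair is called a \emph{follower}. While a pair lasts, both its points go to the same child, where they are again consecutive. Let $A^*$ be the set of points of $A$ that are not followers.

Let $\theta_A(y,r)$ be the time of the $r$-th visit of $y\in Y$ to $A$. Put
\[
U_A(L)=\int_A\min\{\tau_A,L\}\,d\nu=\nu\{y:\theta_A(y,1)\le L\}
\]
for integer $L$. This quantity is monotone in $A$. With $R=R_w$ and $g(m)=\ell_m-|R|_m$, the construction maintains three estimates, for all $m,r\ge1$ and almost all orbits:
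\begin{align}
&\text{any $2^{\ell_m}$ successive times contain at most $2^{g(m)}$ visits to $A^*$;}\label{A}\\
&U_A(2^{\ell_m})\le Q_w\,\nu(A)\,2^{|R|_m};\label{B}\\
&\theta_A(y,r)\le Q_w\bigl(E_w(y)+r/\nu(A)\bigr).\label{C}
\end{align}
They hold at the root with $Q=1$ and $E=0$. The $j$-th coding step will multiply $Q$ by $C(j+1)$, and every other step will multiply it by $C$. Hence $Q_w=2^{o(n)}$ on $\cP_n$. The function $E$ changes only as stated below.

For an integer $\rho\ge1$, there is a set $V\subset A^*$ such that every return to $V$ takes between $\rho/C_0^2$ and $\rho$ steps of $S_{A^*}$. Take $V=A^*$ if $\rho\le C_0^2$, and otherwise use Lemma 1 with the vector $(C_0/\rho,1-C_0/\rho)$. The \emph{$\rho$-cluster} of $y\in V$ consists of the visits to $A$ from $y$ up to, but excluding, $S_Vy$. Clusters do not separate pairs. By Kac's theorem,
\begin{equation}
\nu(V)\le C_0^2\,\nu(A)/\rho. \label{heads}
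\end{equation}

\emph{To read block $i$}, cut $A$ into $\rho$-clusters with $\rho=2^{g(i)}$. Apply Lemma 1 to $V$ with the vector $(\pi_v)$, taking as weight the number of points in the cluster. The test functions are $1$ and, for each $m\le i$, the sum of $\min\{\tau_A,2^{\ell_m}\}$ over the cluster. Give each cluster to the child of its colour. The children then have the correct measures.

Two clusters of the same colour are separated by at least $(4C_0^22^i-1)\rho/C_0^2\ge2^i\rho$ points of $A^*$. A child therefore receives at most $\rho$ out of any $2^i\rho$ consecutive points of $A^*$. For $m>i$, the number $2^{g(m)}$ is a multiple of $2^i\rho$, so the bound in (\ref{A}) is divided by $2^i$, as required. For $m\le i$, the bound is inherited.

For $m>i$, (\ref{B}) follows from $U_{A_v}\le U_A$ and $\pi_v\ge c2^{-i}$. For $m\le i$, note that $\tau_{A_v}=\tau_A$ on $A_v$, except at the last point of a cluster. With $L=2^{\ell_m}$, the test functions give
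\[
U_{A_v}(L)\le2\pi_v\,[\,U_A(L)+L\nu(V)\,]\le CQ_w\,\nu(A_v)\,2^{|R|_m},
\]
by (\ref{heads}) and $g(i)\ge g(m)$.

Finally, any $C(r+\rho)/\pi_v$ consecutive points of $A$ include $r$ points of $A_v$. So (\ref{C}) holds with $E_v=E_w+\rho/\nu(A_v)$.

\emph{For the coding steps}, fix a sequence of sets $G_j\subset Y$ in which each member of a countable dense subset of the measure algebra occurs infinitely often. At the $j$-th coding step, put $\delta=1/(j+1)$. Give weight $2$ to the points of $A^*$ that have a follower, and weight $1$ to the others.

Use Lemma 1 on $A^*$ to give each child $v$ a colour of relative weight $\delta\pi_v$, leaving a remainder of relative weight $1-\delta$. Then fill the children from the remainder, one after another, up to their exact weights, using the points of $G_j$ first. Followers go with their partners.

Estimate (\ref{A}) is inherited, and (\ref{B}) holds because $\pi_v\ge c\delta$. Estimate (\ref{C}) holds because each child occurs among any $C/(\delta\pi_v)$ consecutive points. At most one child takes remainder points both inside and outside $G_j$, and $\pi_v\le\delta$. Hence, apart from followers, $G_j\cap A$ differs from a union of children by a set of measure at most $2\delta\nu(A)$.

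\emph{In an active region with a long task}, the extra step creates long gaps. Put
\[
\rho=\lceil2^{sN}\nu(A)\rceil,\qquad \delta=\delta_0\,2^{(s-J-H)N}\le\delta_0 .
\]
Here $\delta_0$ is a constant, smaller than $1/(2C_0^3)$ and than half the least possible $\pi_v$ in a step of size $b_0$.

Cut $A$ into $\rho$-clusters. Apply Lemma 1 to $V$ with the vector $(\delta,1-\delta)$, with the size of the cluster as weight. The test functions are $1$ and $\tau_V\circ S_V^{-j}$ for $0\le j\le C_1$, where $C_1$ is a large constant. Let $V_1$ be the first colour, and call its clusters \emph{marked}. Give all marked clusters to one child. Distribute the unmarked points by Lemma 1, applied to the map induced on them, in the proportions that complete the measures of the children. These proportions are bounded below. Estimates (\ref{A}) and (\ref{B}) follow as in a coding step.

There is a constant $C_2$ such that any $C_2r$ consecutive unmarked points include $r$ points of each child. A marked cluster has at most $\rho$ points and is followed by at least $\rho$ unmarked points. Let $K_w$ be the set of $y\in Y$ whose first $C_2\rho$ visits to $A$ include a marked point. Considering $r\le\rho$ and $r>\rho$ separately, we find that the first $C(r+\rho\mathbf 1_{K_w}(y))$ visits of $y$ to $A$ include $r$ visits to $A_v$. Since $\rho/\nu(A)\le2^{sN}+1/\nu(A)$, estimate (\ref{C}) holds with
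\[
E_v=E_w+2^{sN}\mathbf 1_{K_w}.
\]
If $C_1$ is large enough, the first $C_2\rho$ visits lie in the current cluster or in one of the next $C_1$ clusters. As $\int_V\tau_V\,d\nu=1$, this gives
\begin{equation}
\nu(K_w)\le\sum_{j=0}^{C_1}\int_{V_1}\tau_V\circ S_V^{-j}\,d\nu\le C\delta. \label{bad}
\end{equation}

Let $v$ be a child that receives no marked cluster. The orbit segments from $y\in V_1$ up to, but excluding, $S_Vy$ are disjoint and avoid $A_v$. For $p\ge1$, we use the superadditivity of $t^p$, then H\"older's inequality, the test functions and (\ref{heads}), to get
\begin{equation}
\int_{A_v}\tau_{A_v}^p\,d\nu\ge\int_{V_1}\tau_V^p\,d\nu\ge\Bigl(\int_{V_1}\tau_V\,d\nu\Bigr)^p\nu(V_1)^{1-p}\ge c\,\delta\,2^{(p-1)sN}. \label{long}
\end{equation}

\emph{In an active region with a short task}, pairs are formed at the nodes $w\in\cP_{N'}$ of the region, before these nodes are split. Call $y\in A_w$ \emph{eligible} if $\varphi(w)\ge sN$ and $\tau_{A_w}(y)\le2^{\sigma N}$. Lemma 1, with $b=\lceil2C_0\rceil$ equal colours, divides $A_w$ into $b$ classes, none of which contains two consecutive points. One class holds at least a fraction $1/b$ of the eligible points of $A_w$. From these classes, choose a set $P$ of eligible points with
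\begin{equation}
\nu(P)=\min\{2^{-JN},\ \nu(\text{eligible points of the region})/b\}. \label{P}
\end{equation}
Pair each $y\in P\cap A_w$ with $S_{A_w}y$. The three estimates remain true.

The pairs are dissolved at the extra step, where we apply Lemma 1 directly to $A$ with weight $1$. Followers are never consecutive. So, whether or not pairs are present, (\ref{A}) implies that
\begin{equation}
\text{any $2^{\ell_m}$ successive times contain at most $3\cdot2^{g(m)}$ visits to $A$.} \label{three}
\end{equation}
By the choice of $b_0$, each child receives at most one out of any three consecutive points. This restores (\ref{A}) with $A_v^*=A_v$. Estimates (\ref{B}) and (\ref{C}) hold because $\pi_v\ge c$. The construction is complete.

\medskip
Define $\Phi:Y\to X$ by requiring $\Phi(y)\in X_w$ whenever $y\in A_w$. This map carries $\nu$ to $\mu$. In each region the pairs last for finitely many steps, and the measures of the regions are summable. So the measure of the followers present at the $j$-th coding step tends to zero. Consequently $G_j$ differs from a union of sets $A_w$ by a set whose measure tends to zero as $j\to\infty$. The sets $A_w$ therefore generate the measure algebra, and $\Phi$ is an isomorphism of Lebesgue spaces.

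Put $T=\Phi S\Phi^{-1}$. Then $\Upsilon_n(p)=\sum_{w\in\cP_n}\int_{A_w}\tau_{A_w}^p\,d\nu$, and it remains to check (\ref{goal}). For $p=0$ this is trivial, and for $p=1$ it is Kac's theorem.

We prove the upper bound $\Upsilon_n(p)\le2^{n\xi(p)+o(n)}$ first. \emph{Let $p>1$}, and let $w\in\cP_n$. Consider an earlier reading of a block $i$, leading to a node $v$, and let $i^*=\max R_v$. By (\ref{mass}), the term that it added to $E$ has logarithm
\[
g(i)+k(v)=\ell_i+\sum_{i'\in R_v,\;i'\ge i}i'+o(n)\le\ell_{i^*+1}+o(n).
\]
By (\ref{top}), this is at most $\max\{s_1n,k(w)\}+o(n)$. There are $O(\sqrt n)$ such terms, and at most one term from a long task, which then has $N\le n$. For any set $A$,
\[
\int_Y\theta_A(y,1)^{p-1}\,d\nu=\int_A\sum_{j=1}^{\tau_A}j^{p-1}\,d\nu\ge\frac1p\int_A\tau_A^p\,d\nu .
\]
Therefore (\ref{C}) and (\ref{bad}) give
\[
\int_{A_w}\tau_{A_w}^p\,d\nu\le2^{o(n)}\bigl[\,2^{(p-1)s_1n}+2^{(p-1)k(w)}+2^{(ps-J-H)N}\bigr],
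\]
where the last term is present only after a long task. By (\ref{support}) and $\xi(p)\ge H$, that term is at most $2^{(\xi(p)-H)n}$. Now sum over the $2^{Hn+o(n)}$ nodes, and use (\ref{lines}), (\ref{sum}) and $\beta(p)\le\xi(p)$.

\emph{Let $0<p<1$.} Write $U_n(L)=\sum_{w\in\cP_n}U_{A_w}(L)$. For $t\ge1$ we have $t^p\le2\sum_{\ell\ge0}2^{(p-1)\ell}\min\{t,2^\ell\}$, so
\[
\Upsilon_n(p)\le2\sum_{\ell\ge0}2^{(p-1)\ell}\,U_n(2^\ell).
\]
If $\ell\le s_1n$, round $\ell$ up to the next $\ell_m$, which changes it by $O(\sqrt n)$. Then (\ref{B}) and Lemma 2(a) give $U_n(2^\ell)\le2^{F(n,\ell)+o(n)}$. Moreover $(p-1)\ell+F(n,\ell)\le n\xi(p)$. If $\ell>s_1n$, use $U_n\le\#\cP_n$, sum the geometric series, and apply (\ref{lines}).

\emph{Let $p<0$.} If $y\in A_w$ is not in a pair, neither $y$ nor its next visit is a follower. Then (\ref{A}), with $m=i_0$, gives $\tau_{A_w}(y)\ge2^{\varphi(w)}$. By Lemma 2(c), (\ref{lines}) and $\beta(p)\le\xi(p)$, these points contribute at most $2^{n\xi(p)+o(n)}$.

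By the same estimate, both points of a pair had return time at least $2^{sN}$ when the pair was formed. Return times can only grow as the sets shrink. So the pairs of one region contribute at most $2\cdot2^{(ps-J)N}\le2\cdot2^{N\xi(p)}$. They can be present in $\cP_n$ only if $N\ge n-O(\sqrt n)$, and only $O(n)$ regions contain a node of $\cP_n$. Since $\xi(p)\le0$, the upper bound follows in this case too.

We turn to the lower bound $\liminf_n n^{-1}\log\Upsilon_n(p)\ge\xi(p)$. It suffices to treat rational $p$, because $\Upsilon_n(p)$ is monotone in $p$ and $\xi$ is continuous.

\emph{Let $0<p<1$.} Put $s=\xi'(p)$, so that $F(1,s)=\xi(p)+(1-p)s$. Choose $\ell_m=sn+o(n)$, and let $L=2^{\ell_m}$. The mean number of visits to $A_w$ in $L$ steps is $L\nu(A_w)$. Hence (\ref{three}) gives $U_{A_w}(L)\ge\nu(A_w)2^{|R_w|_m}/3$. Since $\min\{t,L\}\le t^pL^{1-p}$, Lemma 2(b) yields
\[
\Upsilon_n(p)\ge L^{p-1}U_n(L)\ge\tfrac13L^{p-1}\,\Xi_n(m)\ge2^{n\xi(p)-o(n)}.
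\]

\emph{Let $p>1$}, and consider the active regions with task $p$. By (\ref{sum}), such a region contains $2^{HN-O(\sqrt N)}$ nodes of $\cP_N$. Summing (\ref{long}) over them gives
\[
\Upsilon_n(p)\ge2^{(ps-J)N-o(N)}=2^{N\xi(p)-o(N)}\quad\text{for }n\ge N+C\sqrt N .
\]
The ratios of successive values of $N$ tend to one, so the lower bound holds along all $n$.

\emph{Let $p<0$.} If $\xi'(p)=s_0$, then $\xi(p)=ps_0$. In this case Jensen's inequality gives $\Upsilon_n(p)\ge\Upsilon_n(t)^{p/t}$ for $t>0$. Use the upper bound at $t$, and let $t\downarrow0$.

Otherwise, consider the active regions with a task $(p,\sigma)$. Here $s_0N'/N\to(s+\sigma)/2$, which lies strictly between $s$ and $\sigma$. Apply Markov's inequality to Lemma 2(c) with a small negative exponent, using $\beta'(0)\ge s_0$. It shows that the nodes of $\cP_{N'}$ with $\varphi<sN$ have total measure exponentially small in $N$. Apply it also to the upper bound for $\Upsilon_{N'}$ with a small positive exponent, using $\xi'(0)=s_0$. It shows the same for the points whose return time to their set in $\cP_{N'}$ exceeds $2^{\sigma N}$.

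The region has measure $2^{-O(\sqrt N)}$, so for large $N$ at least half of it is eligible. Then (\ref{P}) gives $\nu(P)\ge2^{-JN-o(N)}$. Each pair still lies in a single set of $\cP_N$. Therefore
\[
\Upsilon_n(p)\ge\Upsilon_N(p)\ge2^{(p\sigma-J)N-o(N)}\quad\text{for }n\le N .
\]
Again the ratios of successive values of $N$ tend to one, so the lower limit is at least $p\sigma-J$. Letting $\sigma\downarrow s$ gives $ps-J=\xi(p)$. This establishes (\ref{goal}) and proves the theorem. $\square$

\medskip
In conclusion, for Gibbs measures on strongly separated conformal attractors, concavity and the inequalities (\ref{cond}) are the only constraints on a finite spectrum of return time dimensions. No isomorphism invariant of an invertible system adds a further constraint. The agreement with $D_\mu$ at negative $q$ and the decay at large $q$, reported in \cite{hlmv}, thus depend on how the expanding map acts on the geometry of the attractor. The maps constructed here are in general only measurable. It remains to decide which spectra occur for continuous or smooth maps, for attractors whose pieces touch, and when infinite dimensions are allowed.

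\end{document}
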